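\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\p}[1]{\mathbb P^{#1}}
\newcommand{\af}[1]{\mathbb A^{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\y}{\mathbf y}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }

\begin{document}
\title[Enumerative geometry of rational Legendrian curves]
{Enumerative geometry of\\ rational Legendrian curves:\\ Pfaffians and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A curve in a contact manifold is Legendrian if it is tangent to the
contact distribution. We count the irreducible rational Legendrian
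curves of every degree on the adjoint varieties with $b_2=1$, that is,
on the contact Fano manifolds with $b_2=1$. We show that their parameter
space has the expected dimension. Except for the groups $G_2$ and $SO_7$,
we show that it is reduced and list its components. The counts are governed by
a twisted WDVV equation and an inversion of power series. For instance, in
$\p{2n+1}$ the number of these curves of degree $d$ through $d$ general
points and meeting a general line is $(d-1)!$ times the coefficient of
$s^{d-1}$ in $(1-2s)e^{d(s+s^2)}$, whatever the value of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n+1$. A \emph{contact form}
on $X$ is a 1-form $\theta$ with values in a line bundle $L$ such that
$\theta\wedge(d\theta)^n$ has no zeros. The basic compact examples are the
\emph{adjoint varieties}, the closed orbits of the simple groups $G$ in
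$\mathbb P(\mathfrak g)$, cf.\,\cite{Beauville}. They are the twistor
spaces of the Wolf spaces. According to the recent preprints
\cite{OpenAI,HLW}, there are no other contact Fano manifolds; our proofs do
not use this fact. We assume throughout that $X$ is an adjoint variety and that $G$ is not of type $A$.
Then $\Pic X=\mathbb ZH$ and $L=\epsilon H$, where $\epsilon=2$ for
$X=\p{2n+1}$ and $\epsilon=1$ otherwise. Degrees are measured by $H$.

A map $f:\p1\to X$ is \emph{Legendrian} if $f^*\theta=0$. This equation
defines a closed subscheme
$$\Leg_d\subset\operatorname{Hom}_d(\p1,X).$$
Such maps project to minimal spheres in the Wolf space, see
\cite{Bryant,Burstall}. For this reason Verdier \cite{Verdier} and Loo
\cite{Loo} determined the dimension and the components of $\Leg_d$ for
$\p3$. Kobak and Loo \cite{KL} found its dimension, and proved it
connected, for $\p{2n+1}$.

Corr\^ea and Vainsencher \cite{CV} have obtained a formula, valid for all
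$d>1$, for the degree of the variety of Legendrian \emph{foliations} of degree $d$ on
$\p3$. They take as background the older problem of counting
Legendrian \emph{curves}, raised by Levcovitz and Vainsencher \cite{LV} and
pursued by Amorim \cite{Amorim}, Kalinin \cite{Kalinin} and Muratore
\cite{Mur1,Mur2}. This is the problem we address.

The Legendrian stable maps are the zeros of a section of a vector bundle.
Integrating its top Chern class gives numbers
$N_d(\gamma_1,\dots,\gamma_m)$, for $\gamma_i\in H^*(X)$. The
difficulty is that reducible curves move in families as large as those of
the irreducible ones. Thus $N_d$ exceeds the number $I_d$ of irreducible curves
that one is after; see \ref{numbers} for the definitions. For projective
spaces, Muratore computes $N_d$ by Bott's formula \cite{Mur1} and subtracts
the reducible curves one dual graph at a time \cite{Mur2}, which yields tables in
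low degree. He points out in \cite{Mur2} that the generating series of the
$N_d$ fails the WDVV equations, and that no differential equation for it
was known.

Our first result describes the space of curves.

\subsection{Theorem.}\label{A}
{\em {\bf(i)} For all $d\ge1$, the scheme $\Leg_d$ is a local complete
intersection of pure dimension $\epsilon nd+2n+2$.

{\bf(ii)} Suppose $G$ is neither $G_2$ nor $SO_7$. Then $\Leg_d$ is reduced. For $d\ge3$ it has one
principal component, which is rational if $d$ is odd. The only other components are:
\begin{itemize}
\item for $X=\p3$, the covers of Legendrian lines;
\item for $X=OG(2,N)$, $N\ge9$, the maps into one of the quadrics formed by the isotropic planes through
a fixed vector;
\item for $X=OG(2,8)$, the latter family and its two images under triality.
\end{itemize}}

To state the second result, set
$$F(\gamma)=\sum_{d\ge1,\,m\ge0}\frac{q^d}{m!}\,N_d(\gamma^{\otimes m}),\qquad
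I(\gamma)=\sum_{d\ge1,\,m\ge0}\frac{q^d}{m!}\,I_d(\gamma^{\otimes m}).$$
Write $F_\alpha$ for the derivative along $\alpha\in H^*(X)$. Let $\nabla$ be
the gradient for the Poincar\'e pairing, so that $\int_X\alpha\cdot\nabla F=F_\alpha$.

\subsection{Theorem.}\label{B}
{\em {\bf(i)} The formal maps $\gamma\mapsto\gamma+\nabla F(\gamma)$ and
$\gamma\mapsto\gamma-\nabla I(\gamma)$ are inverse to each other.

{\bf(ii)} The expression
\begin{equation}\label{wdvv}
F_{\alpha\cdot\beta,\,\alpha',\,\beta'}+F_{\alpha,\,\beta,\,\alpha'\cdot\beta'}
+\int_Xc_1(L)\cdot\nabla F_{\alpha,\beta}\cdot\nabla F_{\alpha',\beta'}
\end{equation}
is symmetric in the four classes $\alpha,\beta,\alpha',\beta'$.

{\bf(iii)} For $\p{2n+1}$, these relations and the unit and divisor axioms determine all the
$N_d$ and $I_d$ from the single number $N_1(\text{\rm point},\text{\rm line})=1$. For any $X$, their
torus-equivariant version determines all the $N_d$ and $I_d$ from the equivariant two-point
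numbers $N_1,N_2$.}

\medskip
In one basic case the equations can be solved in closed form.

\subsection{Theorem.}\label{C}
{\em For all $n,d\ge1$, the number of irreducible rational Legendrian curves of
degree $d$ in $\p{2n+1}$ which pass through $d$ general points and meet a
general line is
\begin{equation}\label{closed}
(d-1)!\;[s^{d-1}]\;(1-2s)\,e^{d(s+s^2)}.
\end{equation}
If reducible curves are allowed, the number $N_d$ is $2^{d-1}d^{\,d-2}$.}

\medskip
Here $[s^k]$ extracts the coefficient of $s^k$. The sequence (\ref{closed}) begins
$$1,\ 0,\ 3,\ 16,\ 225,\ 3456,\ 70315,\ 1695744.$$
In $\p3$, a formula of the same kind exists for any fixed number of lines, cf.\,\ref{lines}.

Several of our tools are borrowed. The use of the Heisenberg cell to write down Legendrian curves goes back to
\cite{Bryant,Burstall}. Turning the vanishing of residues into the kernel of an
anti-symmetric matrix is a device from the theory of minimal surfaces with planar
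ends, cf.\,\cite{KS}. The stratification by dual graphs is Muratore's in the case of
projective space. Summing over trees by inverting a series is a standard
technique, cf.\,\cite{Manin}. Finally, by Serre duality the $N_d$ are, up to sign,
local Gromov--Witten invariants of the total space of $L^{-1}$. Once this is noticed,
(\ref{wdvv}) is an instance of the WDVV equation for twisted invariants
\cite{KM,CG}; we include the short proof.

\section{Two examples as a warm-up}

\subsection{Conics and cubics}
On an affine chart $\C^2\times\C$ of $\p3$ the contact form reads
$2dz-\det(v,dv)$. A curve which crosses the plane at infinity at the times
$t_1,\dots,t_d$ has
$$v(t)=v_\infty+\sum_i\frac{a_i}{t-t_i},\qquad 0\ne a_i\in\C^2.$$
We get a Legendrian curve by integrating $\det(v,v')/2$, provided no logarithms
turn up. For $d=2$ this forces $\det(a_1,a_2)=0$, and the curve is a double
line. For $d=3$, fix the $t_i$ and general directions for the $a_i$. The three
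scaling factors must then lie in the kernel of a $3\times3$ anti-symmetric matrix, and
such a matrix always has a kernel. This is how the Legendrian twisted cubics arise.

\subsection{Broken conics}\label{broken}
The Legendrian lines through a point of $\p{2n+1}$ sweep out a hyperplane.
Exactly one of them meets a general line, so $N_1(\text{point},\text{line})=1$.
Now take two points and a line. Join the first point to the line, and then join the second point to the
line just drawn; or proceed in the opposite order. We find two broken conics, although there is no
irreducible solution.

\section{Adjoint varieties, partial fractions}

\subsection{Notation}
We refer to \cite{Beauville,LM} for the following facts. The highest root defines a grading
$\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ with
$\dim\mathfrak g_{\pm2}=1$. We have $X=G/P$, where $P$ has Lie algebra $\mathfrak g_{\ge0}$. Let
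$o\in X$ be the base point and $G_0\subset P$ the Levi subgroup. The space
$V=\mathfrak g_{-1}$ is the contact hyperplane at $o$. It is an irreducible
$G_0$-module of dimension $2n$, and the bracket gives it a symplectic form
$\omega$. Let $Z\subset\mathbb P(V)$ be the closed orbit and
$\widehat Z\subset V\setminus0$ the punctured cone over it.
$$\begin{array}{c|c|c}
G&n&Z\\\hline
Sp_{2n+2}&\ge1&\p{2n-1}\\
SO_{n+4}&\ge3&\p1\times Q^{n-2}\\
G_2&2&\text{twisted cubic}\\
F_4,\ E_6,\ E_7,\ E_8&7,\ 10,\ 16,\ 28&LG(3,6),\ G(3,6),\ OG(6,12),\ E_7/P_7
\end{array}$$
In every case
$$r:=\dim Z+1=\epsilon n .$$

The group $U=\exp\mathfrak g_{<0}$ is $V\times\C$ with the product
$$(v,z)\cdot(\tilde v,\tilde z)=\big(v+\tilde v,\ z+\tilde z+\tfrac12\omega(v,\tilde v)\big).$$
We identify it with the open cell $Uo\subset X$, on which the contact form is
$2dz-\omega(v,dv)$. The complement of the cell is an irreducible divisor $\Delta$ of
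class $H$. Let $\Delta^\circ$ be the dense orbit of $G_0U$ in $\Delta$.

\subsection{Definition.}\label{sqfree}
We say $X$ is \emph{square-free} if $G\ne G_2,SO_7$.

By the table, $Z$ is then a product of $\rho\le3$ homogeneous varieties of Picard
number one, embedded by $\cl O(1,\dots,1)$. The effective classes on $Z$ form the monoid
$\mathbb N^\rho$. Hence \emph{every hyperplane section of $Z$ is reduced}. It follows that a
linear form which vanishes on a hyperplane section is a multiple of its equation.

\medskip
For arbitrary $X$, let $W_d$ be the scheme of all $(a_i,t_i)\in(\widehat Z\times\af1)^d$, with distinct $t_i$,
such that
\begin{equation}\label{res}
\sum_{j\ne i}\frac{\omega(a_i,a_j)}{(t_i-t_j)^2}=0,\qquad i=1,\dots,d.
\end{equation}
The symmetric group $\mathfrak S_d$ acts freely on $W_d$. Let
$\Leg_d'\subset\Leg_d$ be the open set of the maps $f$ which meet $\Delta$
transversally, only at points of $\Delta^\circ$, and have $f(\infty)\notin\Delta$. By
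Kleiman's transversality theorem \cite{Kleiman}, the $G$-translates of $\Leg'_d$ cover
$\Leg_d$. As $G$ is connected, $\Leg'_d$ meets every component.

\subsection{Proposition.}\label{chart}
{\em There is an isomorphism of schemes}
$$\Leg'_d\simeq U\times(W_d/\mathfrak S_d).$$

\pf
Let $\alpha_0$ be the simple root which defines $P$, and let $a_0\in\widehat Z$ be a root
vector for $-\alpha_0$. The curve $\ell(\sigma)=\exp(a_0/\sigma)o$ is the Schubert line. It has degree one, so it
meets $\Delta$ transversally. It does so at the point $\ell(0)=s_{\alpha_0}o\in\Delta^\circ$.
For $k\in G_0$ we have $\exp(ka_0/\sigma)o=k\ell(\sigma)$, and $G_0$ is transitive on
$\widehat Z$. Therefore
$$\kappa:U\times\widehat Z\times\af1\longrightarrow X,\qquad
\kappa(g,a,\sigma)=g\exp(a/\sigma)o$$
is a morphism, and $\kappa^*\Delta=\{\sigma=0\}$. By equivariance $\kappa$ maps $\{\sigma=0\}$ smoothly
onto $\Delta^\circ$. Hence $\kappa$ is smooth along $\sigma=0$.

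Take a family $f$ in $\Leg'_d$ over an arbitrary base. After an \'etale cover,
$f^*\Delta$ consists of $d$ disjoint sections $t=t_i$. Off these, write $f=(v,z)$.
\'Etale locally along $t=t_i$ we may lift $f$ through $\kappa$, and in the lift $\sigma$ is a unit times
$t-t_i$. So $v$ has a simple pole there, with residue $a_i$ in $\widehat Z$. Thus
\begin{equation}\label{v}
v=v_\infty+\sum_i\frac{a_i}{t-t_i}.
\end{equation}
Fix $i$, and write $\sigma=t-t_i$ and $v=u+a_i/\sigma$. Then
\begin{equation}\label{local}
\omega(v,v')=\Big(\frac{\omega(u,a_i)}\sigma\Big)'+\frac{2\,\omega(a_i,u')}\sigma+\omega(u,u').
\end{equation}
The left side equals $2z'$, so its residue $2\omega(a_i,u'(t_i))$ vanishes. This is
(\ref{res}).

Conversely, start from $(v_\infty,z_\infty)\in U$ and a solution of (\ref{res}), over any base. Define $v$ by
(\ref{v}). The form $\omega(v,v')\,dt/2$ is regular at infinity and has no
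residues. So it has a unique rational primitive $z$ with $z(\infty)=z_\infty$. By
(\ref{local}), $z=h+\omega(u,a_i)/2\sigma$ with $h$ regular at $t_i$. Therefore
$(v,z)=\kappa((u,h),a_i,\sigma)$ extends across $t_i$, and defines a family in
$\Leg'_d$. The two constructions are inverse to each other.
\qed

\section{Pfaffians}

\subsection{Notation}
Let $Y=Z\times\af1$; it has dimension $r$. Let $Y_d\subset Y^d$ be the set of
configurations $\y=(y_1,\dots,y_d)$, $y_i=([a_i],t_i)$, with distinct $t_i$.
Choose the representatives $a_i$ locally, and form the anti-symmetric matrix
$$A(\y)=\Big(\frac{\omega(a_i,a_j)}{(t_i-t_j)^2}\Big),\qquad K(\y)=\ker A(\y),$$
with zeros on the diagonal. By (\ref{res}), the fiber of $W_d\to Y_d$ over $\y$ consists
of the vectors of $K(\y)$ with no zero coordinate. Let $Y_{d,c}$ be the locally closed
set where this fiber is nonempty and $\dim K(\y)=c$. Note that $c\equiv d\pmod 2$ on it.

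To a nonzero vector $\mu\in K(\y)$ we attach the function $v_\mu=\sum\mu_ja_j/(t-t_j)$ and the divisor
$$D_\mu=\{([a],t)\in Y\mid t\ne t_1,\dots,t_d,\ \ \omega(a,v_\mu'(t))=0\}.$$
It is a divisor because $Z$ spans $V$. Its meaning is this. If points are added to
$\y$, then $\mu$, extended by zeros, stays in the kernel exactly when each new point
lies on $D_\mu$.

A component of $Y_{d,c}$ will be called \emph{critical} if its codimension in $Y_d$ is
$c-1$.

\subsection{Lemma.}\label{codim}
{\em Every component $S$ of $Y_{d,c}$ has codimension at least $c-1$. If $S$ is
critical and $c\ge2$, then forgetting any one point maps a dense open subset of $S$
dominantly to a critical component of $Y_{d-1,c-1}$.}

\pf
We use induction on $d$, and may assume $c\ge2$. Fix an index $i$ and a general
$\y\in S$. The subspace $K_i=\{\mu\in K(\y)\mid\mu_i=0\}$ has dimension $c-1>0$. Let $J$
be the support of its general vector, and put $k=d-|J|\ge1$. The subconfiguration $\y_J$ lies in
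$Y_{|J|,c'}$ for some $c'\ge c-1$, and
\begin{equation}\label{Ki}
K_i=\{\mu\in K(\y_J)\mid\omega(a_j,v'_\mu(t_j))=0\text{ for all }j\notin J\}.
\end{equation}

Suppose first $c'\ge c$. By induction, $\codim S\ge c'-1\ge c-1$. We claim that equality
cannot hold. If it did, then $c'=c$, and for given $\y_J$ the remaining $k$ points
would be general in $Y$. Each of them would lower the dimension in (\ref{Ki}) by one, whence
$k=1$. But then $c'\equiv d-1$ and $c\equiv d$ modulo $2$, a contradiction.

Suppose next $c'=c-1$, so that $K_i=K(\y_J)$. For given $\y_J$, each of the remaining
points lies on a fixed divisor $D_\mu$. By induction,
$\codim S\ge(c-2)+k\ge c-1$. Equality forces $k=1$, and forces the image of $S$ in $Y_{d-1}$ to
have codimension $c-2$.
\qed

\subsection{Corollary.}\label{lci}
{\em The scheme $W_d$ is a complete intersection of pure dimension $rd+1$ in a smooth variety. Its components
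correspond bijectively to the critical components of the $Y_{d,c}$, $c\ge1$.}

\pf
The equations (\ref{res}) add up to zero. So $W_d$ is cut out by $d-1$ equations in a
smooth variety of dimension $(r+1)d$, and its components have dimension at least
$rd+1$. Over a component $S$ of $Y_{d,c}$ it is an open subset of a vector bundle of
rank $c$. This has dimension $rd-\codim S+c\le rd+1$, with equality when $S$ is critical.
\qed

\medskip
In view of \ref{chart}, this proves Theorem \ref{A}(i).

\subsection{The shape of a critical component}\label{shape}
Let $S\subset Y_{d,c}$ be critical and let $\y\in S$ be general. The number
$e=d-c+1$ is odd. Apply \ref{codim} repeatedly. We see that $(y_1,\dots,y_e)$ is general in $Y_e$,
and that its kernel is spanned by a vector $\mu$ with no zero coordinate. Moreover,
$$K(y_1,\dots,y_e)\subset K(y_1,\dots,y_{e+1})\subset\dots\subset K(\y)$$
is a complete flag. Hence $y_{e+1},\dots,y_d\in D_\mu$. These $c-1$ conditions account
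for the whole codimension of $S$. Therefore \emph{$y_{e+1},\dots,y_d$ are independent general
points of certain components of $D_\mu$.}

For $e$ odd, the kernel of $A(y_1,\dots,y_e)$ contains the vector of its signed principal
Pfaffians of size $e-1$. When this vector is nonzero we take it for $\mu$. Expansion along the last row then gives
\begin{equation}\label{expand}
\Pf A(y_1,\dots,y_e,([a],t))=\pm\,\omega(a,v'_\mu(t)).
\end{equation}
So the divisors $D_\mu$ are the fibers of the Pfaffian hypersurface.

\subsection{Lemma.}\label{pfaff}
{\em Let $d$ be even. Then $\Pf A$ is not identically zero on $Y_d$. If $X$ is
square-free and $d\ge4$, its divisor is reduced and irreducible.}

\pf
Work on $(Z\times\p1)^d$. Write $\omega_{ij}=\omega(a_i,a_j)$, and let $t_{ij}$ be
the bihomogeneous form of $t_i-t_j$. Clear denominators by setting
$R_d=\Pf A\cdot\prod_{i<j}t_{ij}^2$. This section is linear in each $a_i$, and its divisor is
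$\mathfrak S_d$-invariant. We have $R_2=\omega_{12}$ and
\begin{equation}\label{restrict}
R_d\big|_{t_1=t_2}=\omega_{12}\cdot\prod_{k\ge3}t_{1k}^4\cdot R_{d-2}(y_3,\dots,y_d).
\end{equation}
So $R_d\ne0$, and no $t_{ij}$ divides it.

Now let $X$ be square-free. Call \emph{type} of a divisor its class in $\Pic Z^d$.
The types of the components of $\{R_d=0\}$, counted with multiplicities, add up to
$(1,\dots,1)$. It suffices to show that one component has full type and that none has type
zero. Components of type zero are pulled back from $(\p1)^d$.

\emph{The case $d=4$.} Put $x_1=t_{12}t_{34}$, $x_2=t_{13}t_{24}$, $x_3=t_{14}t_{23}$. Then
$x_1-x_2+x_3=0$ and
\begin{equation}\label{four}
\Pf A=\frac{\omega_{12}\omega_{34}}{x_1^2}-\frac{\omega_{13}\omega_{24}}{x_2^2}
+\frac{\omega_{14}\omega_{23}}{x_3^2}.
\end{equation}
A component of type zero would provide distinct $t_i$ for which (\ref{four}) vanishes on
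$Z^4$, hence on $V^4$. Letting the $a_i$ coincide in pairs, we get
$x_1^2=x_2^2=x_3^2\ne0$. This contradicts $x_1-x_2+x_3=0$.

The form $\omega_{12}$ is a product of $\rho$ nondegenerate pairings, one for each factor of $Z$.
Each of them cuts out an irreducible divisor of bidegree $(1,1)$. By (\ref{restrict}),
any component of $\{R_4=0\}$ has the same type in $a_1$ as in $a_2$. By symmetry, it has the same
type in all four $a_i$. If $\rho=1$, we are done.

If $\rho>1$ and no component has full type, then for general $t_i$ the form (\ref{four}) is a product of a form on $(Z')^4$
and a form on $(Z'')^4$. Here $Z=Z'\times Z''$, with $Z'=\p1$ and $Z''=Q^{n-2}$.
Accordingly $\omega=\omega'\otimes\omega''$, with $\omega'$ alternating and $\omega''$
symmetric. The three forms $\omega''_{12}\omega''_{34}$, $\omega''_{13}\omega''_{24}$,
$\omega''_{14}\omega''_{23}$ are linearly independent, and their primed analogues span a
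plane. So (\ref{four}) is a tensor of rank two, and is not such a product.

\emph{The case $d\ge6$.} By induction $R_{d-2}$ is irreducible. By (\ref{restrict}), some
component of $\{R_d=0\}$ has full type in $a_3,\dots,a_d$. Likewise, some component has
full type in $a_1,\dots,a_{d-2}$. Both involve $a_3$, so they coincide. The residual
divisor is a symmetric divisor on $(\p1)^d$, say of multidegree $(m,\dots,m)$. Its
restriction to $t_1=t_2$ has multidegree $(2m,m,\dots,m)$. By (\ref{restrict}) this restriction is
a combination of the divisors $t_{1k}=0$. Hence $2m=(d-2)m$, and $m=0$.
\qed

\subsection{Corollary.}\label{Dmu}
{\em Let $X$ be square-free, let $e$ be odd, and let $\mu$ span the kernel at a general point of
$Y_e$. Then $D_\mu$ is reduced. If $e\ge3$, it is irreducible.}

\pf
For $e=1$, it is the product of a hyperplane section of $Z$ with a punctured line. For $e\ge3$, it
is by (\ref{expand}) the general fiber over $Y_e$ of an integral variety. So it is reduced, and
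monodromy permutes its components transitively. They have therefore the same class in
$\Pic Z$. These classes add up to $(1,\dots,1)$, so there is only one component.
\qed

\subsection{Proposition.}\label{reduced}
{\em If $X$ is square-free, then $W_d$ is reduced.}

\pf
By \ref{lci} it is enough to show that $W_d$ is smooth at a general point of each component. Keep the notation of
\ref{shape}. Near $\y$, the scheme $W_d$ is open in the scheme defined by
$A\lambda=0$ in $Y_d\times\C^d$. The point $(\y,\mu)$ lies in the closure of the component attached to $S$.
Let us show that it is a smooth point of the larger scheme.

Since $\mu_1\ne0$ and $\lambda^TA\lambda=0$, we may drop the first equation. Varying
$\lambda_1,\dots,\lambda_e$, we move the equations number $2,\dots,e$ independently, as $\mu$ is
the only relation among the rows of $A(y_1,\dots,y_e)$. For $j>e$ we have $\mu_j=0$. So
varying $y_j$ affects only the equation number $j$, which is then the equation of $D_\mu$. Its differential is nonzero, because
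$y_j$ is a general point of a component of this reduced divisor. Thus the Jacobian matrix has
rank $d-1$.
\qed

\subsection{The list of components}\label{list}
We now finish the proof of Theorem \ref{A}(ii). Let $X$ be square-free and $d\ge3$. By \ref{chart}, \ref{lci} and
\ref{reduced}, it remains to find the critical components.

\subsubsection{\bf The case $c\le2$}
If $d$ is odd, then $Y_{d,1}$ is dense in $Y_d$ by the first assertion of \ref{pfaff}. The corresponding
component of $\Leg_d$ is birational to the product of $U$ with a $\C^*$-torsor over an open subset of
$\operatorname{Sym}^dY$. It is rational, since symmetric powers of rational varieties are
rational \cite{Mattuck}.

If $d$ is even, the only candidate is the Pfaffian hypersurface. It is irreducible, and it dominates
$Y_{d-1}$ under each of the $d$ projections. At its general point the corank is therefore
two. By (\ref{expand}), for each $i$ the kernel contains a vector whose only zero
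coordinate is the $i$-th. So this general point does lie in $Y_{d,2}$.

In either case we get exactly one component, the \emph{principal} one.

\subsubsection{\bf The case $c\ge3$, $e\ge3$}
We show that it does not occur. In the notation of \ref{shape}, choose
$\nu\in K(y_1,\dots,y_{e+1})$ with $\nu_{e+1}\ne0$. Then $y_{e+2}\in D_\nu$. As
$y_{e+2}$ is general in the irreducible divisor $D_\mu$, the form $\omega(\,\cdot\,,v_\nu'(t))$
vanishes on the hyperplane section of $Z$ defined by $v'_\mu(t)$, for general $t$. By \ref{sqfree}, we get
$v'_\nu=\varphi\,v'_\mu$ for a rational function $\varphi$.

The value $t_{e+1}$ is general, so $v'_\mu$ is regular and nonzero there. At this point $v'_\nu$ has a
double pole without residue. Writing
$$\varphi=\frac{c_2}{(t-t_{e+1})^2}+\frac{c_1}{t-t_{e+1}}+\cdots,\qquad c_2\ne0,$$
we find $c_2v''_\mu(t_{e+1})+c_1v'_\mu(t_{e+1})=0$. Hence $v'_\mu\wedge v''_\mu$ vanishes identically, and
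$v'_\mu$ has constant direction. Then $[a_1]=\dots=[a_e]$, whereas these points are general.

\subsubsection{\bf The case $e=1$}
Now $A=0$. The points $[a_j]$, $j\ge2$, are independent general points of components $Z_j$ of
$Z\cap a_1^\perp$, and $\omega(Z_j,Z_k)=0$ for $j\ne k$.

If $\rho=1$, then $Z\cap a_1^\perp$ is irreducible and spans $a_1^\perp$. This hyperplane must be isotropic, so
$n=1$ and all the $[a_j]$ coincide. We get the covers of the Legendrian lines of $\p3$.

Let $Z=\p1\times Q^{n-2}$ and $a_1=b\otimes u$. For $n\ge5$ there are two components. They span
$b\otimes\C^n$ and $\C^2\otimes u^\perp$, of dimensions $n$ and $2n-2$. The dimensions of two orthogonal subspaces
add up to at most $2n$, so all the $Z_j$ equal $[b]\times Q^{n-2}$. For $n=4$ there are
three components, which span three distinct Lagrangian subspaces. Again all the $Z_j$ must coincide.
The three choices are permuted by triality. If all the $a_i$ lie in $b\otimes\C^n$, the curve lies in a
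translate of the closure of $\exp(b\otimes\C^n)o$. This is the quadric of the isotropic planes
through a fixed vector.

Conversely, each of these loci has $A=0$ and codimension $d-1$, so it is critical.
\qed

\section{Reducible curves, trees}

\subsection{The numbers}\label{numbers}
For $d\ge1$, the stack $\ov M_{0,m}(X,d)$ of stable maps is smooth of dimension
$(n+1)\epsilon d+2n-2+m$, cf.\,\cite{FP}. Let $\pi$ be its universal curve, $K_\pi$ the relative dualizing sheaf and $f$ the universal
map. On each fiber, $H^1(K\otimes f^*L)$ is dual to $H^0(f^*L^{-1})=0$. So
$$\cl E_d=\pi_*(K_\pi\otimes f^*L)$$
is a vector bundle of rank $\epsilon d-1$, whose formation commutes with base change. The form $f^*\theta$ is a section of $\cl E_d$. Let
$\cl S_{d,m}$ be its scheme of zeros, and let $\cl S^\circ_{d,m}$ be the open part where the
source is irreducible. By Theorem \ref{A}(i), the latter has pure dimension
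$$rd+2n-1+m,$$
which is the expected one. Let $\cl I_{d,m}$ be its schematic closure. We define
\begin{align*}
N_d(\gamma_1,\dots,\gamma_m)&=\int_{\ov M_{0,m}(X,d)}c_{\rm top}(\cl E_d)\prod\ev_i^*\gamma_i,\\
I_d(\gamma_1,\dots,\gamma_m)&=\int_{[\cl I_{d,m}]}\prod\ev_i^*\gamma_i .
\end{align*}
Both $\cl E_d$ and $[\cl I_{d,m}]$ are compatible with pullback under the maps which forget a marking.
So both sets of numbers obey the \emph{unit and divisor axioms}: inserting $1$ gives zero, and
inserting $H$ multiplies by $d$.

Let the $\gamma_i$ be the classes of subvarieties $\Gamma_i$, moved by general elements of $G$,
whose codimensions add up to $\dim\cl I_{d,m}$. Apply \cite{Kleiman} to the action of $G^m$ on $X^m$. The
conditions $f(p_i)\in\Gamma_i$ have no solution on the boundary of $\cl I_{d,m}$. Nor have they any among the
$k$-fold covers, $k>1$, since these sweep out at most $rd/k+2n-1+m$ dimensions in $X^m$.
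Hence \emph{$I_d$ is the number of irreducible pointed Legendrian curves, birational to their images,
with $f(p_i)\in\Gamma_i$.} Each is counted with the multiplicity of its component of
$\Leg_d$. By Theorem \ref{A}(ii), \emph{this multiplicity is one if $X$ is square-free.}

\subsection{Proposition.}\label{trees}
{\em The stack $\cl S_{d,m}$ has the expected dimension. A general point of any of its components is a map without
contracted components. Near such a point, $\cl S_{d,m}$ is \'etale locally isomorphic to the
fiber product, over one copy of $X$ for each node, of the stacks
$\cl S^\circ_{d_v,m_v}$ attached to the components of the source.}

\pf
Fix a dual tree, with degrees $d_v$ and valences $m_v$. On the corresponding stratum of
$\ov M_{0,m}(X,d)$, the section $f^*\theta$ vanishes if and only if it vanishes on each
component of the source. So the trace of $\cl S_{d,m}$ on the stratum is, up to an \'etale cover, the stated
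fiber product. A contracted vertex contributes the factor $M_{0,m_v}\times X$, of dimension
$2n-2+m_v$. This is one less than the value of $rd_v+2n-1+m_v$ at $d_v=0$. The evaluation maps are
$G$-equivariant, hence flat. Adding one vertex at a time, we see that the
trace has pure dimension
$$rd+2n-1+m-\#\{v\mid d_v=0\}.$$
No component of $\cl S_{d,m}$ has less than the expected dimension, so the first two assertions follow.

For the third, we must show that near a general point $\cl S_{d,m}$ is contained, as a scheme, in
the stratum. Consider a node, with image $x\in X$. It is a general point on each of its two branches,
so their velocities $w_1,w_2$ are nonzero vectors of the contact hyperplane at $x$. The stabilizer
of $x$ is connected and acts irreducibly on this hyperplane. We may let it move the part of the curve on one
side of the node. Hence $d\theta(w_1,w_2)\ne0$ at a general point.

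Let $R$ be the complete local ring of $\ov M_{0,m}(X,d)$ at our map. At the node, the universal
curve is $R[[x_+,x_-]]/(x_+x_--\tau)$, and $K_\pi$ is generated by
$dx_+/x_+=-dx_-/x_-$. Each function has a unique expansion
$$g=g_0+\sum_{k\ge1}(g_kx_+^k+g_{-k}x_-^k),\qquad g_k\in R.$$
The form $dg$ has no constant term. The constant term of $g\,dh$ is
$$\sum_{k\ge1}k\,\tau^k(g_{-k}h_k-g_kh_{-k}).$$
Write $\theta=dz-\sum g^{(i)}dh^{(i)}$ in Darboux coordinates. The constant term of $f^*\theta$ is then $\tau$
times an element of $R$ whose value at the closed point is $\pm d\theta(w_1,w_2)$. So $\tau$ belongs to the ideal of
$\cl S_{d,m}$. These parameters $\tau$, one for each node, define the stratum.
\qed

\subsection{Proof of Theorem \ref{B}(i)}
Take a general point of a component of $\cl S_{d,1+m}$. The first marking lies on a
component of the source of some degree $d_0\ge1$. To it are attached $k\ge0$ branches, of
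degrees $d_j\ge1$. By \ref{trees}, applied to the whole curve and to the branches, we have the
equality of cycles
$$[\cl S_{d,1+m}]=\sum\frac1{k!}\,{\rm gl}_*
\Big[\cl I_{d_0,1+m_0+k}\times_{X^k}\prod_{j=1}^k\cl S_{d_j,1+m_j}\Big].$$
Here gl is the gluing map. The sum runs over $k$ and over all ordered distributions of the degree and of the
other $m$ markings. By equivariance, each of these fiber products is flat over each of its factors.
So its generic points are indeed made of generic points of the factors. Since the evaluation maps are flat, its class is the
pullback of the diagonal of $X^k$.

By \ref{trees} again, $[\cl S_{d,m}]$ represents $c_{\rm top}(\cl E_d)$. Integrate with a class $\alpha$ at the
first marking and $\gamma$ at the others, and use the K\"unneth decomposition of the diagonal. Each branch
inserts the class $\nabla F(\gamma)$ on the central component. Thus
$$F_\alpha(\gamma)=\sum_{d_0,m_0,k}\frac{q^{d_0}}{m_0!\,k!}\,
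I_{d_0}\big(\alpha,\gamma^{\otimes m_0},(\nabla F)^{\otimes k}\big)
=I_\alpha\big(\gamma+\nabla F(\gamma)\big).$$
The substitution makes sense because $q$ divides $\nabla F$. We have shown that
\begin{equation}\label{inv}
\nabla F(\gamma)=\nabla I\big(\gamma+\nabla F(\gamma)\big),
\end{equation}
which is the assertion.
\qed

\section{A differential equation}

\subsection{Proof of Theorem \ref{B}(ii)}
Consider a boundary divisor of $\ov M_{0,m+4}(X,d)$, whose general curve has two parts of degrees
$d_1,d_2$. If both are positive, taking the residue at the node gives the exact sequence
$$0\longrightarrow\cl E_{d_1}\oplus\cl E_{d_2}\longrightarrow\cl E_d
\longrightarrow\ev_{\rm node}^*L\longrightarrow0 .$$
It is exact on the right by the vanishing of $H^1$ noted in \ref{numbers}. If $d_1=0$, then $\cl E_d$ restricts to the bundle $\cl E_d$ of the other part.

Put $\alpha,\beta,\alpha',\beta'$ at the first four markings and $\gamma$ at the others.
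Integrate against $c_{\rm top}(\cl E_d)$ over the fiber of the boundary point $(12|34)$ of
$\ov M_{0,4}$, and sum over $d,m$ with weights $q^d/m!$. This fiber is the sum of the boundary divisors which
separate $1,2$ from $3,4$, cf.\,\cite{FP}. A part of degree zero contributes only if it has exactly
three special points. This gives the first two terms of (\ref{wdvv}). By the exact sequence, the other divisors give
the third term. The three boundary points of $\ov M_{0,4}$ are linearly equivalent, whence the symmetry.
\qed

\subsection{Proof of Theorem \ref{B}(iii)}
By (i) it suffices to determine the $N_d$. We follow the reconstruction argument of \cite{KM}.
Put $h=c_1(L)$. Take $(\alpha,\beta,\alpha')=(h,h^{i-1},h^j)$ in (\ref{wdvv}) and exchange $\beta$ with
$\alpha'$. By the divisor axiom, this expresses
$$N_d(h^i,h^j,\beta',\dots)-N_d(h^{i-1},h^{j+1},\beta',\dots)$$
through numbers of lower degree, or of the same degree with fewer markings. We may so lower $i$ to zero, where the unit axiom
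applies. If the powers of $h$ span the cohomology, everything is thus reduced to
two-point numbers. These vanish when $rd+2n+1>2\dim X$, that is, when $\epsilon nd>2n+1$. For
$\p{2n+1}$ only $N_1(\text{point},\text{line})$ is left, and it equals $1$ by \ref{broken}.

For the other $X$, work equivariantly for a maximal torus of $G$. The proof of (ii) is unchanged.
The weights of $L$ at the fixed points are the long roots, and these are distinct. By
localization, the powers of $h$ span the equivariant cohomology over the field of
fractions. So the same reduction applies. The equivariant two-point numbers of
Schubert classes vanish for $d\ge3$, because they are polynomials of negative degree. Setting
the equivariant parameters equal to zero at the end recovers the $N_d$.
\qed

\section{A closed formula}

Let now $X=\p{2n+1}$ and $p=2n+1$. Write $\gamma=\sum\gamma_iH^i$, and let $F_i$ be the
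derivative with respect to $\gamma_i$. Put $y=\gamma_p$ and $\delta=q\,\partial/\partial q$. Then
$F_0=0$ and $F_1=\delta F$. The last term of (\ref{wdvv}) becomes
$$\langle a,b\,|\,a',b'\rangle:=2\sum_{i+j=p+1}F_{a,b,i}\,F_{a',b',j}.$$

\subsection{Proof of Theorem \ref{C}}
We evaluate all derivatives at $\gamma=yH^p$. By the dimension count,
\begin{equation}\label{sel}
F_{i_1,\dots,i_k}=0\quad\text{unless}\quad\textstyle\sum(i_l-1)\equiv-1\pmod{2n}.
\end{equation}
If the sum equals $2n-1$, then only curves of degree $d$ through $d$ points contribute.
The derivative is then a series in $u=qy$, on which $\partial/\partial y$ acts as $y^{-1}\delta$. This
is the case for
$$\phi=F_{2n}\qquad\text{and}\qquad s_a=F_{a,\,p-a}\quad(1\le a\le2n).$$
Note that $s_1=\delta\phi$. Call this series $s$.

Let $a+b=2n$, with $a,b\ge1$. Apply (\ref{wdvv}) to $H,H^a,H^b,H^p$:
$$F_{a+1,b,p}+\langle1,a\,|\,b,p\rangle=F_{a,b+1,p}+\langle1,b\,|\,a,p\rangle .$$
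By (\ref{sel}), both brackets reduce to $2y^{-1}\delta s_a\,\delta s_b$. So
$\delta s_{a+1}=\delta s_a$, and all the $s_a$ are equal to $s$.

Next apply (\ref{wdvv}) to $H,H^{2n-1},H^p,H^p$:
$$F_{2n,p,p}+\langle1,2n-1\,|\,p,p\rangle=\langle1,p\,|\,2n-1,p\rangle .$$
Again each bracket has a single term. Since $y^2F_{2n,p,p}=\delta(\delta-1)\phi=\delta s-s$, we obtain
$$(\delta s-s)(1+2\,\delta s)=2(\delta s)^2,\qquad\text{that is,}\qquad \delta s=\frac s{1-2s}.$$
The initial condition is $s=u+\cdots$. Integrating, we find
\begin{equation}\label{param}
u=se^{-2s},\qquad\phi=s-s^2 .
\end{equation}
By Lagrange inversion $s=\sum(2d)^{d-1}u^d/d!$, so $\phi=\sum2^{d-1}d^{\,d-2}u^d/d!$. This is the
second assertion.

Let $\psi(w)=\sum_dI_d\big((H^p)^{\otimes d},H^{2n}\big)w^d/d!$. By (\ref{sel}) we have $\nabla F=\phi H$. So (\ref{inv}) and
the divisor axiom give $\phi(u)=\psi(ue^{\phi})$. In view of (\ref{param}), this means
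\begin{equation}\label{param2}
\psi(w)=s-s^2,\qquad w=se^{-s-s^2}.
\end{equation}
A second Lagrange inversion yields (\ref{closed}).

It remains to pass from pointed curves to curves. By \cite{Kleiman}, no marking of a solution is sent to a singular
point of the image. The curves through the $d$ points depend on $2n-1$ parameters. Their chords depend on
at most $2n+1<4n$ parameters, so a general line is not one of them. Hence each
solution carries a unique marking.
\qed

\subsection{Explicit calculation}
For $\p3$ put $x=\gamma_2$, $y=\gamma_3$. Applying (\ref{wdvv}) to $H,H,H^2,H^2$ and to
$H,H,H^3,H^3$, we get
\begin{gather}
(F_{222}-2F_{123})(1+2F_{112})=2\,(F_{122}^2-F_{111}F_{223}-F_{113}F_{122}),\label{one}\\
F_{233}=2\,(F_{123}^2+F_{113}F_{133}-F_{111}F_{333}-F_{112}F_{233}).\label{two}
\end{gather}
These determine $F$ from its first term $q(x^3/3+xy)$. Then (\ref{inv}) reads
\begin{equation}\label{three}
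F_2(q,x,y)=I_2\big(qe^{F_2},\,x+F_1,\,y\big).
\end{equation}
Here are the first numbers of curves through $b$ points and meeting $2d+1-2b$ lines.
$$\begin{array}{c|rrrrr}
&b=0&1&2&3&4\\\hline
N_1=I_1&2&1\\\hline
N_2&40&8&2\\
I_2&0&0&0\\\hline
N_3&4160&512&72&12\\
I_3&1080&132&18&3\\\hline
N_4&1089024&96512&9408&1024&128\\
I_4&145664&12800&1216&128&16
\end{array}$$
The values $2,\,40,\,4160,\,1089024$ agree with those obtained by other means in
\cite{LV,Amorim}.

\subsection{Proposition.}\label{lines}
{\em Fix $k\ge0$. Let $I_{d,k}$ be the number of irreducible rational Legendrian curves of degree $d$ in
$\p3$ through $d-k$ general points and meeting $2k+1$ general lines. Then
$$\psi_k=\sum_dI_{d,k}\,\frac{w^d}{(d-k)!},\qquad w=se^{-s-s^2},$$
is a polynomial in $s$, $(1-2s)^{-1}$ and $(1+s)^{-1}$. For three lines we have}
$$\psi_1=\frac{2s}{(1-2s)(1+s)^3},\qquad
I_{d,1}=2\,(d-1)!\;[s^{d-1}]\,\frac{e^{d(s+s^2)}}{(1+s)^2}.$$

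\pf
As in the proof of Theorem \ref{C}, no solution meets one of the lines twice. So the $I_{d,k}$ are coefficients of $I$. Write
$$F=\sum_k\frac{x^{2k+1}}{(2k+1)!}\,y^{-k}\phi_k(qy),\qquad\phi_0=s-s^2 .$$
The series $I$ has the same expansion, with $\psi_k$ in place of $\phi_k$. At $x=0$ we have
$1+2F_{112}=(1-2s)^{-1}$. So for $k\ge1$ the coefficient of $x^{2k-2}$ in (\ref{one}) expresses
$\phi_k/(1-2s)$ as a polynomial in the $\delta^i\phi_j$ with $j<k$. The ring
$\mathbb Q[s,(1-2s)^{-1}]$ is stable under $\delta$, hence it contains all the $\phi_k$. In particular,
$\phi_1=2\,\delta s=2s/(1-2s)$.

In (\ref{three}) we have $x+F_1=(1+s)x+\cdots$. Moreover, at $w=ue^{\phi_0}$ we have
$w\,\partial/\partial w=(1+s)^{-1}\delta$. So the coefficient of $x^{2k}$ expresses
$(1+s)^{2k}\psi_k$ as a polynomial in the $\delta^i\phi_j$ and in the
$(w\,\partial/\partial w)^i\psi_j$ with $j<k$. This proves the first assertion. For $k=1$ the relation is
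$$\phi_1=\frac s{1+s}\,\phi_1+(1+s)^2\psi_1,$$
which gives $\psi_1$. Finally, Lagrange's formula for (\ref{param2}) reads
$$[w^d]\,\psi_1=[s^d]\;\psi_1\cdot(1-2s)(1+s)\,e^{d(s+s^2)},$$
and this yields $I_{d,1}$.
\qed

\section{Final remarks}

The exceptions in Theorem \ref{A}(ii) cannot be removed. The scheme $W_2$ is defined by
$\omega(a_1,a_2)=0$. On $Z\times Z$ this form is a cube for $G_2$, and it has a square factor for $SO_7$.
For these two groups Theorem \ref{B} counts curves with multiplicities. We have determined neither the
multiplicities nor the components.

In type $A$ we have $X=\mathbb P(T\p{n+1})$. The curves in the fibers of its two projections form
families of excess dimension, so Theorem \ref{A}(i) fails. There the problem is one of characteristic
numbers, for which we refer to \cite{GKP}.

In positive genus, the residues in \ref{chart} are joined by periods, and the Pfaffian no longer tells the whole
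story. We do not know an analogue of Theorem \ref{B} in that case.

\end{document}
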